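\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\fr}{\hfill$\blacksquare$}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A characterization of $\CAT$ spaces by nonexpansive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $\CAT$ space the nearest point projection onto a segment is $1$-Lipschitz. We prove two converses. First, an arbitrary geodesic space $X$ is $\CAT$ if and only if the projections onto the segments of $X\times\R$ are $1$-Lipschitz. This was proved by Kell under the additional assumptions that $X$ and all its tangent spaces are Busemann convex. Second, we consider the problem, posed by Ba\v c\'ak, of whether a Busemann space with nonexpansive projections is $\CAT$. Radon planes are known exceptions. We show that every exception is two-dimensional in the following sense: it contains a set of positive area at whose points the second local homology is non-trivial. In particular the answer is affirmative for Busemann spaces which are topological manifolds of dimension different from two. We also construct a surface with nonexpansive projections which is not Busemann convex.
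\end{abstract}

\tableofcontents

\section{Introduction}

Many arguments in nonpositive curvature rest on the fact that projecting onto a convex set does not increase distances. In two classical settings this fact identifies the geometry.
\begin{itemize}
\item \underline{Normed spaces}: in dimension at least three, projections onto closed convex sets are nonexpansive only if the norm comes from a scalar product (Kakutani \cite{Kak}, Phelps \cite{Phe}).
\item \underline{Riemannian manifolds}: projections onto small convex sets are locally nonexpansive exactly when the sectional curvature is nonpositive (see Krist\'aly and Repov\v s \cite{KR}).
\end{itemize}
Both conclusions are instances of the $\CAT$ condition. The aim of this paper is to obtain that condition from projections when neither a linear nor a smooth structure is available.
\medskip

Let us review what is known. Foertsch, Lytchak and Schroeder \cite{FLS} proved that a Busemann space is $\CAT$ if and only if it satisfies the Ptolemy inequality. Recently Xu \cite{Xu} showed that the Busemann assumption can be replaced there by local compactness. Ba\v c\'ak \cite[Problem 2.2]{Bac} asked whether nonexpansiveness of projections is another condition which makes a Busemann space $\CAT$.

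The closest result is due to Kell \cite{Kel}. He showed that in complete Busemann spaces nonexpansiveness is equivalent to the symmetry of orthogonality, and he introduced the stable form of both properties, in which they are required of $X\times\R$. He then proved \cite[Theorem 2]{Kel} that the stable property implies $\CAT$, provided that $X$ and all its blow-up tangent spaces are Busemann. The assumption on tangent spaces can fail even for proper Busemann spaces, see \cite{FG}.

The following example shows why either a product or a condition on the dimension is needed.

\begin{example}[Radon planes]\label{ex:Radon}
In a normed space $(V,N)$ write $w\perp v$ if $N(w)\le N(w+tv)$ for all $t\in\R$. A normed plane in which this relation is symmetric is called a \emph{Radon plane}. There are many strictly convex Radon planes which are not Euclidean (see \cite{MS} and Example \ref{ex:surface}). They are Busemann spaces, their projections are nonexpansive by \cite[Theorem 1]{Kel}, and they are not $\CAT$. If $V$ is such a plane, then projections in $V\times\R$ are not all nonexpansive, by Kakutani's theorem.\fr
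\end{example}

Our approach is to differentiate the metric along surfaces ruled by geodesics. Projections force the resulting tangent norms to be Euclidean. A variation of the boundary of the surface then turns this first order information into triangle comparison. We never need tangent cones to be uniquely geodesic.

In Section \ref{sec:general} we treat general geodesic spaces, with no assumption of completeness, local compactness or uniqueness of geodesics. We prove the following.
\begin{itemize}
\item A geodesic space $X$ is $\CAT$ if and only if the projections onto the segments of $X\times\R$ are $1$-Lipschitz. See Theorem \ref{thm:stable}.
\item If the distance between two geodesics always attains its maximum at an endpoint, and ruled surfaces have Euclidean tangent norms, then $X$ is $\CAT$. See Theorem \ref{thm:criterion}.
\item Without the factor $\R$, nonexpansiveness does not even imply Busemann convexity. See Example \ref{ex:surface}.
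\end{itemize}

In Section \ref{sec:Busemann} we remove the factor $\R$ for Busemann spaces and describe the exceptions to Ba\v c\'ak's problem. Theorem \ref{thm:Busemann} states that a Busemann space with nonexpansive projections is either $\CAT$, or contains a Lipschitz surface which, on a set of positive area, has non-Euclidean Radon tangent norms and passes through points $z$ with $H_2(X,X\setminus\{z\})\neq0$. Hence Kakutani's theorem extends to all Busemann manifolds of dimension at least three (Corollary \ref{cor:manifold}).

\section{Nonexpansive projections in general geodesic spaces}\label{sec:general}

\subsection{Preliminaries and notation}

A \emph{geodesic} in a metric space $(X,d)$ is a minimizing curve of constant, possibly zero, speed. It is defined on $[0,1]$ unless we say otherwise, and its image is a \emph{segment}. Throughout the paper $X$ is a geodesic space. The product $X\times\R$ carries the metric $(d^2+|\cdot|^2)^{1/2}$, so that $t\mapsto(\gamma(t),\lambda t)$ is a geodesic for every geodesic $\gamma$ of $X$ and every $\lambda\in\R$.

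The space $X$ is $\CAT$ if and only if, for every $p\in X$ and every geodesic $\gamma$ of speed $L$,
\begin{equation}\label{eq:CN}
t\longmapsto d(p,\gamma(t))^2-L^2t^2\quad\text{is convex};
\end{equation}
see \cite[Chapter II.1]{BH}. It is a \emph{Busemann space} if $t\mapsto d(\gamma(t),\eta(t))$ is convex for all geodesics $\gamma,\eta$. We will also use the weaker condition
\begin{equation}\tag{Q}
d(\gamma(t),\eta(t))\le\max\{d(\gamma(0),\eta(0)),\,d(\gamma(1),\eta(1))\}\qquad\text{for all }\gamma,\ \eta,\ t.
\end{equation}
Under (Q) the geodesic from $y$ to $z$ is unique, and we denote it by $\sigma(y,z,\cdot)$.

We need two results of Kirchheim \cite{Kir}. Let $U\subset\R^k$ be open and let $F:U\to X$ be Lipschitz. Then for a.e.\ $x\in U$ there is a seminorm $N_x$ on $\R^k$, the \emph{metric differential}, such that
\begin{equation}\label{eq:md}
d(F(x+v),F(x+w))=N_x(v-w)+o(|v|+|w|).
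\end{equation}
Moreover, by the area formula, if $N_x$ is a norm for all $x$ in a Borel set $A$ of positive measure, then $\mathcal H^k(F(A))>0$.

A seminorm is \emph{Euclidean} if its square is a quadratic form. Note that a seminorm on $\R^2$ which is not a norm is Euclidean. A Lipschitz map $K:[0,1]^2\to X$ is \emph{ruled} if each curve $K(t,\cdot)$ is a geodesic. We consider the condition
\begin{equation}\tag{E}
\text{the metric differential of every ruled map is a.e.\ Euclidean.}
\end{equation}
This is the restriction to ruled maps of property (ET) of Lytchak and Wenger \cite{LW}.

\subsection{The definition of nonexpansive projections and an example}

\begin{definition}
We say that $X$ has property (NE) if $d(\bar y,\bar z)\le d(y,z)$ whenever $S$ is a segment, $y,z\in X$, and $\bar y,\bar z\in S$ are nearest points of $S$ to $y$ and $z$ respectively.
\end{definition}

Taking $y=z$ we see that the nearest point is then unique. We denote it by $\pi_S(y)$. Every $\CAT$ space has (NE), see \cite[Proposition II.2.4]{BH}. Since we only project onto segments, (NE) follows from the hypotheses used in \cite{Bac,Kel}.

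The next example is not needed for the proofs of the theorems.

\begin{example}[A surface with (NE) which is not Busemann]\label{ex:surface}
Perturb the unit circle in the interior of the first quadrant, obtaining a smooth arc $C$. Rotate the polar arc of $C$ by $\pi/2$ into the second quadrant, and complete the curve by central symmetry. This is Radon's construction, see \cite{MS}. It gives smooth, strongly convex, non-Euclidean Radon norms $\|\cdot\|_j$ which converge to the Euclidean norm in $C^\infty$ on the unit circle.

On the upper half-plane consider the Finsler metrics $\mathcal F_j(x,v)=\|v\|_j/x_2$. They are homogeneous and converge smoothly to the hyperbolic metric. For large $j$ they therefore have negative flag curvature, so geodesics are unique and the distance is smooth off the diagonal \cite{BCS}. Let $B$ be the closed $\mathcal F_j$-ball of radius $1$ about $(0,1)$. We claim that for large $j$ it is convex and has (NE).

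Let $\gamma:\R\to\{x_2>0\}$ be a unit speed geodesic with $\gamma(0)\in B$, and let $n(s)$ be a smooth unit field with $n(s)\perp\dot\gamma(s)$. The map $(s,r)\mapsto\exp_{\gamma(s)}(rn(s))$ is $C^\infty$-close on $[-10,10]^2$ to hyperbolic Fermi coordinates, uniformly in $\gamma$. So it is a chart whose image contains $B$. For $z\in B$, the first variation formula shows that $d(z,\gamma(\cdot))$ has no critical point in $[-5,5]$ other than the coordinate $s(z)$. It thus decreases up to $s(z)$ and increases afterwards. Hence $B$ is convex, and the projection onto a segment of $\gamma\cap B$ is obtained by truncating $s$.

It remains to show that $h:=\mathcal F_j^*(ds)\le1$. Along $\gamma$ we have $ds(\dot\gamma)=1$ and $ds(n)=0$. Since the norm is Radon, $\dot\gamma\perp n$, so $ds$ is the Legendre transform $P$ of $\dot\gamma$ and $h=1$ on $\gamma$. Hamilton's equations then give, in coordinates along $\gamma$,
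\[
dh=\partial_x\mathcal F_j^*+(D^2s)\,\partial_P\mathcal F_j^*=-\dot P+(D^2s)\dot\gamma=0 .
\]
Finally, $h$ is $C^2$-close to its hyperbolic counterpart $1/\cosh r$. So $\partial_r^2h<0$ for $|r|\le1/2$ and $h<1$ for $|r|\ge1/2$. This proves the claim.

By Ivanov and Lytchak \cite{IL}, a smooth Finsler surface which is locally Busemann is Riemannian or locally isometric to a normed plane. The interior of $B$ is neither, so $B$ is not Busemann.\fr
\end{example}

\subsection{Some consequences of nonexpansiveness}

We start with the symmetry of orthogonality, which was observed in \cite{Kel}. Assume (NE), let $z=\pi_S(y)$, and let $T$ be a segment from $z$ to $y$. Every $y'\in T$ satisfies $\pi_S(y')=z$, so $d(p,z)\le d(p,y')$ for all $p\in S$. In other words,
\begin{equation}\label{eq:SO}
\pi_T(S)=\{z\}.
\end{equation}
We deduce that tubes around segments are convex, which is Pedersen's notion of nonpositive curvature \cite{Ped}.

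\begin{lemma}[Convexity of tubes]\label{lem:tubes}
Assume that $X$ has {\rm(NE)}. Let $S$ be a segment, $\gamma$ a geodesic and $f(t)=\dist(\gamma(t),S)$. Then $f\le\max\{f(0),f(1)\}$.
\end{lemma}

\begin{proof}
If not, after passing to a subsegment we have $f(0)=f(1)=c<f(t)$ for $0<t<1$. Let $\Gamma$ be the image of $\gamma$. For $y\in\Gamma$,
\[
c\le\dist(\pi_\Gamma\pi_Sy,S)\le d(\pi_\Gamma\pi_Sy,\pi_Sy)\le d(y,\pi_Sy).
\]
If $y$ is an endpoint of $\Gamma$, the last term equals $c$. Then $y$ is a nearest point of $\Gamma$ to $\pi_Sy$, that is, $\pi_\Gamma\pi_Sy=y$. A $1$-Lipschitz self-map of a segment which fixes both endpoints is the identity, so $\pi_\Gamma\pi_S$ is the identity on $\Gamma$.

Take an interior point $y$ of $\Gamma$, put $z=\pi_Sy$, and let $T$ be a segment from $z$ to $y$. Since also $y=\pi_\Gamma z$, two applications of \eqref{eq:SO} give $\pi_T(S)=\{z\}$ and $\pi_T(\Gamma)=\{y\}$. By (NE),
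\[
d(y,z)\le d(\gamma(0),\pi_S\gamma(0))=c .
\]
This contradicts $\dist(y,S)>c$.
\end{proof}

The next two propositions use slanted segments in $X\times\R$. Such segments were used in \cite{Kel} to prove that angles are symmetric.

\begin{proposition}[Distance between geodesics]\label{prop:Q}
If $X\times\R$ has {\rm(NE)}, then $X$ satisfies {\rm(Q)}.
\end{proposition}

\begin{proof}
Let $\delta$ be the right-hand side of (Q), let $L$ be the speed of $\gamma$, and let $\lambda>0$. Apply Lemma \ref{lem:tubes} in $X\times\R$ to the segment $\{(\gamma(s),\lambda s):0\le s\le1\}$ and the geodesic $(\eta(t),\lambda t)$. For each $t$ we find $s$ with
\[
d(\gamma(s),\eta(t))^2+\lambda^2(s-t)^2\le\delta^2 .
\]
Hence $d(\gamma(t),\eta(t))\le\delta+L\delta/\lambda$. Now let $\lambda\to\infty$.
\end{proof}

\begin{proposition}[Tangent norms of ruled maps]\label{prop:E}
If $X\times\R$ has {\rm(NE)}, then $X$ satisfies {\rm(E)}.
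\end{proposition}

\begin{proof}
Let $K$ be ruled, and let $N$ be its metric differential at an interior point $x$. We may assume that $N$ is a norm. Let $e$ be the multiple of $(0,1)$ with $N(e)=1$ and positive second entry. For small $\varepsilon>0$ the set
\[
S=\{(K(x+\tau e),\tau):|\tau|\le\varepsilon\}
\]
is a segment of $X\times\R$, parametrized by $\tau$ with speed $\sqrt2$. Fix $v$ independent of $e$ and consider the convex function $g(\tau)=N(v-\tau e)^2$.

Given $\theta,h\in\R$ and a small $\delta>0$, let $\delta\tau_\delta$ be the parameter of the projection onto $S$ of the point
\[
\big(K(x+\delta(v+\theta e)),\,\delta h\big).
\]
This point is at distance $O(\delta)$ from $(K(x),0)$, so $\tau_\delta$ stays bounded as $\delta\downarrow0$. By \eqref{eq:md}, $\tau_\delta$ converges to the unique minimizer of $\tau\mapsto g(\tau-\theta)+(h-\tau)^2$. If $s\in\R$, $k$ is a subgradient of $g$ at $s$, and $h=\theta+s+k/2$, then this minimizer is $\theta+s$.

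Take subgradients $k_0,k_1$ of $g$ at $s_0,s_1$, and put $\Delta s=s_1-s_0$, $\Delta k=k_1-k_0$. Apply (NE) to the two points given by the data $(0,s_0,k_0)$ and $(\theta,s_1,k_1)$. In the limit $\delta\downarrow0$ we obtain
\[
2(\theta+\Delta s)^2\le\theta^2+(\theta+\Delta s+\Delta k/2)^2\qquad\text{for all }\theta\in\R .
\]
The terms in $\theta^2$ cancel, so the terms linear in $\theta$ must agree. This means $\Delta k=2\Delta s$. Therefore $g$ is a quadratic polynomial, and by homogeneity $N^2$ is a quadratic form.
\end{proof}

\subsection{The characterization of $\CAT$ spaces}

In the next two lemmas $X$ satisfies (Q) and (E). We fix two geodesics $\gamma,\eta$, denote by $L$ the larger of their speeds, and set
\[
f(t)=d(\gamma(t),\eta(t)),\qquad K(t,u)=\sigma(\gamma(t),\eta(t),u).
\]
We assume $f>0$ on $[0,1]$. By (Q) each curve $K(\cdot,u)$ is $L$-Lipschitz, so $K$ is a ruled map. We write $N_{t,u}$ for its metric differential.

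\begin{lemma}[The metric of a ruled surface]\label{lem:ruled}
There is a bounded measurable function $\beta$ on $[0,1]$ with the following property. For a.e.\ $t$ there are a set $U_t\subset(0,1)$ of full measure and a function $m=m(t,\cdot)\ge0$ on $U_t$ such that $m^2$ is convex on $U_t$ and, for $u\in U_t$,
\begin{gather}
N_{t,u}(a,b)^2=m^2a^2+\big(a(\beta+uf')+bf\big)^2,\label{eq:form}\\
m^2+(\beta+uf')^2\le L^2.\label{eq:speed}
\end{gather}
Here $\beta,f,f'$ are evaluated at $t$.
\end{lemma}

\begin{proof}
Let $U_t$ be the set of $u$ for which $N_{t,u}$ exists and is Euclidean. For a.e.\ $t$ this set has full measure and $f'(t)$ exists. Fix such a $t$. Since $N_{t,u}(0,1)=f>0$, we can write
\[
N_{t,u}(a,b)^2=m(u)^2a^2+(a\alpha(u)+bf)^2 .
\]
Let $u<u'$ be in $U_t$ and let $R>0$. For small $h$ the triangle inequality gives
\begin{align*}
(u'-u)f(t+h)\le{}& d\big(K(t+h,u),K(t,u+R|h|)\big)+(u'-u-2R|h|)f(t)\\
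&+d\big(K(t,u'-R|h|),K(t+h,u')\big).
\end{align*}
Letting $h\to0^\pm$ and using \eqref{eq:md}, we get
\[
\pm(u'-u)f'\le N_{t,u}(\pm1,-R)+N_{t,u'}(\pm1,R)-2Rf .
\]
As $R\to\infty$ the right-hand side tends to $\pm(\alpha(u')-\alpha(u))$. Hence $\alpha(u)=\beta+uf'$ for a number $\beta=\beta(t)$, which proves \eqref{eq:form}. The function $\beta(t)=\int_0^1(\alpha(u)-uf')\,du$ is bounded and measurable. Inequality \eqref{eq:speed} says that $N_{t,u}(1,0)\le L$.

To prove convexity, take $u_0<u<u_1$ in $U_t$ and an affine function $\ell$. For small $h$ the curves $s\mapsto K(t,s)$ and $s\mapsto K(t+h,s+h\ell(s))$ are geodesics on $[u_0,u_1]$. Apply (Q) to them, divide by $|h|$ and let $h\to0$. We find that the value of
\[
m(s)^2+(\alpha(s)+f\ell(s))^2
\]
at $u$ is at most the larger of its values at $u_0$ and $u_1$. Since $\alpha$ is affine, given $\kappa\in\R$ and $R>0$ we can choose $\ell$ so that $\alpha(s)+f\ell(s)=R+\kappa s/(2R)$. Subtracting $R^2$ and letting $R\to\infty$ gives
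\[
m(u)^2+\kappa u\le\max\{m(u_0)^2+\kappa u_0,\ m(u_1)^2+\kappa u_1\}.
\]
Choosing $\kappa$ so that the last two numbers coincide, we obtain the convexity inequality.
\end{proof}

By a \emph{test function} we mean a nonnegative Lipschitz function with compact support in $(0,1)$.

\begin{lemma}[Variation of the boundary]\label{lem:variation}
Let $\Phi(t,u,b)$ be a polynomial in $(u,b)$ whose coefficients are bounded measurable functions of $t$. Assume that for a.e.\ $(t,u)$ we have $N_{t,u}(1,b)^2\le\Phi(t,u,b)$ for all $b$. If $\gamma$ has speed $L$ and $\Phi(t,0,0)=L^2$, then for every test function $\varphi$
\[
\int_0^1\big(\varphi\,\partial_u\Phi+\varphi'\,\partial_b\Phi\big)(t,0,0)\,dt\ge0 .
\]
If $\eta$ has speed $L$ and $\Phi(t,1,0)=L^2$, then the opposite inequality holds at $(t,1,0)$.
\end{lemma}

\begin{proof}
Fix a small $s>0$. By Fubini's theorem, for a.e.\ small $\varepsilon>0$ the curve $c(t)=K(t,s\varphi(t)+\varepsilon)$ has squared metric speed at most $\Phi(t,s\varphi+\varepsilon,s\varphi')$ for a.e.\ $t$. The integral of the squared speed is at least $d(c(0),c(1))^2$, which tends to $L^2$ as $\varepsilon\downarrow0$. Hence
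\[
\int_0^1\Phi(t,s\varphi,s\varphi')\,dt\ge L^2 .
\]
Equality holds for $s=0$, and the first claim follows by differentiating there. For the second claim use the curves $K(t,1-s\varphi(t)-\varepsilon)$.
\end{proof}

\begin{theorem}[A criterion for the $\CAT$ condition]\label{thm:criterion}
A geodesic space which satisfies {\rm(Q)} and {\rm(E)} is $\CAT$.
\end{theorem}

\begin{proof}
\emph{Step 1. If $\gamma$ and $\eta$ have the same speed $L$, then $f=d(\gamma,\eta)$ is convex.}

Since $f$ is continuous and nonnegative, it suffices to prove convexity on the compact intervals where $f>0$. After reparametrizing we may assume $f>0$ on $[0,1]$. Combine the convexity of $m^2$ with \eqref{eq:speed} at points of $U_t$ tending to $0$ and to $1$. This gives
\[
m^2\le(1-u)(L^2-\beta^2)+u\big(L^2-(\beta+f')^2\big).
\]
Inserting it in \eqref{eq:form} we obtain
\[
N_{t,u}(1,b)^2\le L^2-u(1-u)f'^2+2bf(\beta+uf')+b^2f^2 .
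\]
Both parts of Lemma \ref{lem:variation} apply and yield
\[
\int_0^1\big(-\varphi f'^2+2\varphi'f\beta\big)\,dt\ \ge\ 0\ \ge\ \int_0^1\big(\varphi f'^2+2\varphi'f(\beta+f')\big)\,dt .
\]
Subtracting, we get $\int_0^1f'\,(\varphi f)'\,dt\le0$. Every test function has the form $\varphi f$, so $f$ is convex.

\emph{Step 2. Proof of \eqref{eq:CN}.}

Let $\eta$ be a geodesic of speed $L$ and let $p\in X$. If $p$ lies on $\eta$, the function in \eqref{eq:CN} is affine. Otherwise take $\gamma\equiv p$ in the construction above, so that $f(t)=d(p,\eta(t))>0$.

We have $d(p,K(t,u))=uf(t)$, and $d(p,\cdot)$ is $1$-Lipschitz. Hence $|uf'+bf|\le N_{t,u}(1,b)$ for all $b\in\R$. Comparing the terms linear in $b$ with those in \eqref{eq:form}, we find $\beta=0$. Consequently, for $u\in U_t$,
\[
m(t,u)=N_{t,u}\Big(1,-\frac{uf'}{f}\Big)=\lim_{h\to0}\frac1{|h|}\,d\Big(K(t,u),\,K\Big(t+h,\frac{uf(t)}{f(t+h)}\Big)\Big).
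\]
The two points on the right lie at the same distance $r=uf(t)$ from $p$, on the geodesics from $p$ to $\eta(t)$ and to $\eta(t+h)$. By Step 1 their distance is a convex function of $r$, and it vanishes at $r=0$. Therefore $m(t,u)/u$ is nondecreasing on $U_t$.

Using \eqref{eq:speed} at points of $U_t$ tending to $1$, we conclude that $m^2\le u^2(L^2-f'^2)$. Thus
\[
N_{t,u}(1,b)^2\le u^2L^2+2buff'+b^2f^2 .
\]
The second part of Lemma \ref{lem:variation} gives $\int_0^1(\varphi L^2+\varphi'ff')\,dt\le0$ for every test function $\varphi$. This says that $(f^2)''\ge2L^2$ in the sense of distributions, which is \eqref{eq:CN}.
\end{proof}

We can now prove our first main result.

\begin{theorem}[Characterization of $\CAT$ spaces]\label{thm:stable}
A geodesic space $X$ is $\CAT$ if and only if $X\times\R$ has {\rm(NE)}.
\end{theorem}

\begin{proof}
If $X$ is $\CAT$, then so is $X\times\R$, which therefore has (NE). Conversely, if $X\times\R$ has (NE), then $X$ satisfies (Q) and (E) by Propositions \ref{prop:Q} and \ref{prop:E}. Theorem \ref{thm:criterion} concludes the proof.
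\end{proof}

\section{Nonexpansive projections in Busemann spaces}\label{sec:Busemann}

In this section $X$ is a Busemann space with (NE), and nothing is assumed about $X\times\R$. Since (Q) holds, $X$ can fail to be $\CAT$ only through a surface with non-Euclidean tangent norms. We will see that such a surface cannot be moved into a third dimension, and that this is detected by local homology.

We put $d_p=d(p,\cdot)$. These functions are convex along geodesics. Homology is singular homology with integer coefficients.

\subsection{The tangent norms of Lipschitz maps}

We use the theorem of Birkhoff \cite{Bir} and James \cite{Jam}: a real normed space of dimension at least three in which $\perp$ is symmetric is Euclidean.

\begin{lemma}[Symmetry of orthogonality]\label{lem:symmetric}
Let $U\subset\R^k$ be open and let $F:U\to X$ be Lipschitz. Suppose that the metric differential $N$ of $F$ at $x$ exists and is a norm. Then $\perp$ is symmetric in $(\R^k,N)$. In particular, $N$ is Euclidean if $k\ge3$.
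\end{lemma}

\begin{proof}
Write $F_h(w)=F(x+hw)$ for $h>0$. Let $w\perp v$ with $v,w\neq0$. Fix $\varepsilon,s>0$, put $v'=v-\varepsilon w$, and let $\gamma_h$ be the geodesic from $F_h(0)$ to $F_h(v')$. Let $\gamma_h(t_h)$ be the projection of $F_h(sw)$ onto this segment. Take a sequence $h\downarrow0$ along which $t_h\to t$.

Let $\zeta$ be a point at which $N$ is differentiable, with differential $\ell$, and let $R>0$. By convexity of the distance from $F_h(-R\zeta)$ and by \eqref{eq:md},
\[
d\big(F_h(-R\zeta),\gamma_h(t_h)\big)\le h\big[(1-t)N(R\zeta)+tN(R\zeta+v')\big]+o(h).
\]
The triangle inequality then gives
\[
\liminf\frac{d(F_h(sw),\gamma_h(t_h))}{h}\ge N(R\zeta+sw)-(1-t)N(R\zeta)-tN(R\zeta+v').
\]
As $R\to\infty$ the right-hand side tends to $\ell(sw-tv')$. The norm $N$ is the supremum of these functionals $\ell$. On the other hand, the left-hand side is at most $sN(w)$, because $\gamma_h(t_h)$ is at least as close to $F_h(sw)$ as $F_h(0)$ is. Using $w\perp v$ we get
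\[
sN(w)\ge N(sw-tv')=N\big((s+t\varepsilon)w-tv\big)\ge(s+t\varepsilon)N(w),
\]
so $t=0$.

Now apply (NE) to $F_h(sw)$ and $F_h(v')=\gamma_h(1)$:
\[
(1-t_h)\,d(F_h(0),F_h(v'))\le d(F_h(sw),F_h(v')).
\]
In the limit, $N(v')\le N(v'-sw)$. Let $\varepsilon\downarrow0$, and repeat the argument with $-w$ in place of $w$. We obtain $v\perp w$.
\end{proof}

From now on $U=(0,1)^2$, the map $F:U\to X$ is Lipschitz, and $A\subset U$ is the set of points $x$ at which $N_x$ exists and is not Euclidean. For $x\in A$ the seminorm $N_x$ is a norm, and it is Radon by Lemma \ref{lem:symmetric}.

\begin{lemma}[Degeneracy of cones over $A$]\label{lem:degenerate}
Let $q\in X$ and $G(x,t)=\sigma(F(x),q,t)$. For a.e.\ $x\in A$ there is $\varepsilon>0$ such that, for $0<t<\varepsilon$, the metric differential of $G$ at $(x,t)$ is not a norm whenever it exists.
\end{lemma}

\begin{proof}
The map $G$ is Lipschitz on $U\times[0,1]$. For $v\in\R^2$ put
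\[
n_{x,t}(v)=\limsup_{h\to0}\frac{d(G(x+hv,t),G(x,t))}{|h|}.
\]
The distance between two geodesics ending at $q$ is convex and vanishes at $t=1$. So $n_{x,t}(v)$ is nonincreasing in $t$, and it has a limit $n_{x,0+}(v)\le n_{x,0}(v)$ as $t\downarrow0$.

The maps $G(\cdot,t)$ converge uniformly to $F$. Lower semicontinuity of length on the segments parallel to $v$, together with Fubini's theorem and monotone convergence, gives
\[
\int_Un_{x,0}(v)\,dx\le\int_Un_{x,0+}(v)\,dx .
\]
Hence $n_{x,0+}(v)=N_x(v)$ for a.e.\ $x$ and all rational $v$. The functions $n_{x,t}$ are uniformly Lipschitz in $v$, so $n_{x,t}\to N_x$ pointwise for a.e.\ $x$.

A pointwise limit of Euclidean seminorms is Euclidean. So for a.e.\ $x\in A$ and all small $t$, the function $n_{x,t}$ is not a Euclidean seminorm. If the metric differential of $G$ at $(x,t)$ were a norm, it would be Euclidean by Lemma \ref{lem:symmetric}. So would be its restriction $n_{x,t}$, a contradiction.
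\end{proof}

\subsection{The two-dimensional nature of the exceptions}

For $p,y,z\in X$ consider the one-sided derivative
\[
\delta(z;p,y)=\lim_{t\downarrow0}\frac{d_p(\sigma(z,y,t))-d_p(z)}{t},
\]
which exists by convexity. Busemann convexity gives
\begin{equation}\label{eq:delta}
\begin{gathered}
|\delta(z;p,y)-\delta(z;p,y')|\le d(y,y'),\\
\delta(z;p,y)\le d_p(y)-d_p(z),\qquad \delta(z;p,p)=-d(z,p).
\end{gathered}
\end{equation}
Let $\omega_p(x)$ be the differential of $d_p\circ F$ at $x$, when it exists. The next lemma transfers the degeneracy in Lemma \ref{lem:degenerate} to $t=0$.

\begin{lemma}[A determinant identity]\label{lem:det}
Let $p_1,p_2,p_3,q\in X$. For a.e.\ $x\in A$, the $3\times3$ matrix with rows
\[
\big(\omega_{p_i}(x),\ \delta(F(x);p_i,q)\big),\qquad i=1,2,3,
\]
is singular.
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{lem:degenerate} and let $g=(d_{p_1},d_{p_2},d_{p_3})\circ G$. By Fubini's theorem there are $t_j\downarrow0$ such that, for a.e.\ $x$ and all $j$, the map $g$ is differentiable and $G$ is metrically differentiable at $(x,t_j)$. Put
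\[
J_j(x)=\det Dg(x,t_j)=\big((\partial_1g\times\partial_2g)\cdot\partial_tg\big)(x,t_j).
\]
A null vector of the metric differential of $G$ lies in the kernel of $Dg$. So by Lemma \ref{lem:degenerate} the uniformly bounded functions $J_j$ tend to $0$ a.e.\ on $A$.

The maps $g(\cdot,t_j)$ are uniformly Lipschitz and converge uniformly to $g(\cdot,0)$. By the weak continuity of Jacobian minors \cite[Chapter 8]{Dac}, the fields $(\partial_1g\times\partial_2g)(\cdot,t_j)$ converge weakly$^*$ in $L^\infty(U)$ to the corresponding field of $g(\cdot,0)$. The components of $g$ are convex in $t$, so $\partial_tg(x,t_j)$ converges boundedly and a.e.\ to the vector with entries $\delta(F(x);p_i,q)$. Hence $J_j$ converges weakly$^*$ to the determinant in the statement, which must vanish a.e.\ on $A$.
\end{proof}

\begin{theorem}[Busemann spaces with nonexpansive projections]\label{thm:Busemann}
Let $X$ be a Busemann space with {\rm(NE)}. If $X$ is not $\CAT$, then there are a Lipschitz map $F:(0,1)^2\to X$ and a Borel set $A'\subset(0,1)^2$ with $\mathcal H^2(F(A'))>0$ such that, for every $x\in A'$:
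\begin{enumerate}
\item[\rm(i)] the metric differential of $F$ at $x$ is a non-Euclidean Radon norm;
\item[\rm(ii)] $H_2(X,X\setminus\{F(x)\})\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion} there is a ruled map whose restriction $F$ to $U$ has a set $A$ of positive measure. Property (i) holds on $A$. By the area formula it suffices to prove (ii) for a.e.\ $x\in A$.

\emph{Step 1. Reduction to a separable set.}
Let $D\subset U$ be a closed disc with rational center and radius. Let $O_D$ be the set of $x\in U$ such that the loop $F|_{\partial D}$ bounds a singular chain in $X\setminus\{F(x)\}$. Chains have compact support, so a chain which serves for $x$ serves for all nearby points. Therefore countably many chains suffice for all discs $D$ and all $x\in O_D$. Let $Y$ be the union of $F(U)$ and of the supports of these chains. It is separable, and we fix a countable dense set $Q\subset Y$.

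For a.e.\ $x\in U$ all the differentials $\omega_p(x)$ with $p\in Q$ exist, and
\begin{equation}\label{eq:sup}
N_x(v)=\sup_{p\in Q}\omega_p(x)(v)\qquad\text{for all }v\in\R^2 .
\end{equation}
This is the standard formula for metric derivatives, see \cite{Amb}. We recall the argument, because there are no absolute values in \eqref{eq:sup}. The inequality $\ge$ is clear. If $c$ is a Lipschitz curve in $Y$ and $s<t$, then
\[
d(c(s),c(t))=\sup_{p\in Q}\big(d_p(c(t))-d_p(c(s))\big)\le\int_s^t\sup_{p\in Q}(d_p\circ c)' .
\]
Apply this to $F$ on the lines with a rational direction $v$, and use Lebesgue's differentiation theorem. Both sides of \eqref{eq:sup} are continuous in $v$, so the formula follows.

Fix $x\in A$ at which \eqref{eq:sup} holds and at which Lemma \ref{lem:det} holds for all $p_1,p_2,p_3,q\in Q$. Almost every point of $A$ has these properties. Write $z=F(x)$, $N=N_x$ and $\omega_p=\omega_p(x)$.

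\emph{Step 2. A map from $Y\setminus\{z\}$ to the punctured plane.}
By \eqref{eq:sup} there are $p_1,p_2\in Q$ such that $\omega_{p_1}$ and $\omega_{p_2}$ are linearly independent. Define $\xi:Y\to\R^2$ by
\[
\omega_{p_i}(\xi(y))=\delta(z;p_i,y),\qquad i=1,2 .
\]
By \eqref{eq:delta} the map $\xi$ is continuous. Lemma \ref{lem:det} with $p_3=p$ gives
\begin{equation}\label{eq:xi}
\omega_p(\xi(y))=\delta(z;p,y)\qquad\text{for all }p\in Q
\end{equation}
when $y\in Q$, and then for all $y\in Y$ by continuity. Taking $y=p$ we get $N(\xi(p))\ge|\omega_p(\xi(p))|=d(z,p)$. By density, $N(\xi(y))\ge d(z,y)$ on $Y$. In particular $\xi$ does not vanish on $Y\setminus\{z\}$.

\emph{Step 3. Computation of the degree.}
By \eqref{eq:sup} and compactness of the unit circle, there is a finite set $P\subset Q$ with $\max_{p\in P}\omega_p\ge N/2$. Let $y=F(x+w)$. For $p\in P$, \eqref{eq:xi} and \eqref{eq:delta} give
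\[
\omega_p(\xi(y))\le d_p(y)-d_p(z)=\omega_p(w)+o(|w|).
\]
Hence $N(\xi(y)-w)\le2\max_{p\in P}\omega_p(\xi(y)-w)\le o(|w|)$, that is,
\[
\xi(F(x+w))=w+o(|w|).
\]

Let $D$ be a sufficiently small rational disc containing $x$ in its interior. Then the loop $\xi\circ F|_{\partial D}$ avoids the origin and has winding number one. Since $\xi(z)=0$, the loop $F|_{\partial D}$ avoids $z$. If it bounded a chain in $X\setminus\{z\}$, then by Step 1 it would bound one in $Y\setminus\{z\}$. The image of that chain under $\xi$ would lie in $\R^2\setminus\{0\}$, which is impossible.

Therefore $H_1(X\setminus\{z\})\neq0$. Busemann spaces are contractible, so
\[
H_2(X,X\setminus\{z\})\cong H_1(X\setminus\{z\})\neq0 .\qedhere
\]
\end{proof}

The following metric version of Kakutani's theorem is immediate.

\begin{corollary}\label{cor:manifold}
Let $X$ be a Busemann space such that $H_2(X,X\setminus\{z\})=0$ for $\mathcal H^2$-a.e.\ $z\in X$. Then $X$ is $\CAT$ if and only if it has {\rm(NE)}. This applies in particular if $X$ is a topological manifold of dimension different from two, with or without boundary, or an infinite-dimensional Hilbert manifold.
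\end{corollary}

\begin{remark}[Symmetric orthogonality]
By \cite[Theorem 1]{Kel}, for complete Busemann spaces (NE) can be replaced by the symmetry of orthogonality in Theorem \ref{thm:Busemann} and Corollary \ref{cor:manifold}. In the same way, Theorem \ref{thm:stable} shows that a complete Busemann space $X$ is $\CAT$ as soon as orthogonality is symmetric in $X\times\R$.\fr
\end{remark}

\begin{remark}[On the assumptions]
By Example \ref{ex:Radon}, neither the factor $\R$ in Theorem \ref{thm:stable} nor the homological assumption in Corollary \ref{cor:manifold} can be omitted. We do not know whether Busemann convexity can be omitted from Corollary \ref{cor:manifold}. Example \ref{ex:surface} shows that in dimension two it does not follow from (NE).\fr
\end{remark}

\end{document}
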